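# A short proof of the positivity criterion for the fractional diffusion-wave kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kemppainen determined exactly when the fundamental solution of $\partial_t^\alpha u+(-\Delta)^{\beta/2}u=0$ on $\mathbb R^d$ is positive. We give a short proof of the full theorem by reading both halves of it from the Mellin transform of the radial profile. In every sign-changing case, this transform vanishes at the point $-1/\alpha$ of its strip of convergence. In every other case, Euler's product for the Gamma function decomposes it into averaging operations. The proof needs no residue expansions of Fox $H$-functions, complete monotonicity or stable laws.

## 1. The theorem, earlier proofs, and what is new

Let $0<\alpha<2$, $0<\beta\le2$ and $d\ge1$. Consider
$$
\partial_t^\alpha u+(-\Delta)^{\beta/2}u=0,\qquad t>0,\ x\in\mathbb R^d. \tag{1}
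$$
Here $\partial_t^\alpha f=J^{\lceil\alpha\rceil-\alpha}f^{(\lceil\alpha\rceil)}$ is the Caputo derivative, where $J^0f=f$ and $J^\gamma f(t)=\Gamma(\gamma)^{-1}\int_0^t(t-\tau)^{\gamma-1}f(\tau)\,d\tau$. We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and $(-\Delta)^{\beta/2}$ is the Fourier multiplier $|\xi|^\beta$.

As in [9], a *fundamental solution* is a function $\Phi$ that solves (1) in $\mathcal S'(\mathbb R^d)$ and satisfies $\Phi(t,\cdot)\to\delta$ in $\mathcal S'$ as $t\downarrow0$. If $\alpha>1$, one also requires $\partial_t\Phi(t,\cdot)\to0$.

Put $\sigma=\min(1,d/\beta)$, and let $\int_{(c)}$ denote integration upwards along the line $\operatorname{Re}s=c$. For $z>0$ and $-\sigma<c<0$, define
$$
M(s)=\frac{\Gamma(1+s)\Gamma(-s)}{\Gamma(1+\alpha s)}\cdot\frac{\Gamma(\frac d2+\frac\beta2s)}{\Gamma(-\frac\beta2s)},
\qquad
H(z)=\frac1{2\pi i}\int_{(c)}M(s)z^{-s}\,ds. \tag{2}
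$$
This is the definition of the Fox function
$$
H(z)=H^{21}_{23}\Big(z\,\Big|\begin{smallmatrix}(1,1),&(1,\alpha)&\\ (d/2,\beta/2),&(1,1),&(1,\beta/2)\end{smallmatrix}\Big).
$$
For $t>0$ and $x\ne0$, set
$$
G(t,x)=\pi^{-d/2}|x|^{-d}\,H\big(2^{-\beta}t^{-\alpha}|x|^\beta\big). \tag{3}
$$
Finally, let $E_\alpha(z)=\sum_{k\ge0}z^k/\Gamma(1+\alpha k)$ be the Mittag-Leffler function.

**Theorem** (Kemppainen [9]). *The function $G$ is the fundamental solution of (1). It is integrable in $x$, and $\hat G(t,\xi)=E_\alpha(-t^\alpha|\xi|^\beta)$. For every $t>0$ the following hold.*

*(a) If $\alpha\le1$, or if $d=1$ and $1<\alpha\le\beta$, then $G(t,x)>0$ for all $x\neq0$.*

*(b) If $\alpha>1$, and either $d\ge2$, or $d=1$ and $\beta<\alpha$, then $G(t,\cdot)$ takes both positive and negative values.*

### Earlier results

Schneider and Wyss [15] treated $\beta=2$, and Mainardi, Luchko and Pagnini [13] proved the positive cases for $d=1$. Formula (3) and the nonnegativity in (a) also appear in Chen, Hu, Hu and Huang [3, Theorem 3.1]. For $\alpha\le1$, nonnegativity follows from Pollard's theorem [14] or from subordination [1]. Hanyga [6] and Luchko [12] found sign changes for certain parameters when $d=3$. General sufficient conditions for an $H$-function to be nonnegative are given in [2, 8].

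The complete classification is due to Kemppainen [9], and his is the only proof of the whole theorem that I know.

### What is new

The contribution of this paper is the proof. It compares with that of [9] as follows.

| Step | Proof in [9] | Proof here |
|---|---|---|
| Integrability | Asymptotics of $H$-functions at $0$ and $\infty$, in several regimes | Moving the line in (2), without crossing a pole |
| (a), $\alpha\le1$ | The theorems of Pollard, Bochner and Schoenberg, and composition with Bernstein functions | One elementary lemma, proved in §3 |
| (a), $d=1$ | Summing a residue series when $\alpha=\beta$, then a Mellin convolution and positivity of stable densities | The same lemma |
| (b) | A Laplace transform computed as a new $H$-function, its second derivative, five residue cases, and Bernstein's theorem | The identity $M(-1/\alpha)=0$ |

The lemma gives strict positivity at every point, and endpoints such as $\alpha=1$, $\beta=2$ and $\alpha=\beta$ need no separate treatment.

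The underlying ideas are classical. That the Mellin transform of a positive function has no real zero in its strip is recorded, for ratios of Gamma functions, by Janson [7, Theorem 2.1]. Euler's product has often been read as an infinite product of independent random variables; see Gordon [4] and Letemplier and Simon [11]. The ratio $\Gamma(1+s)/\Gamma(1+\theta s)$ is well known as the moment function of a power of a positive stable variable [16], and Mellin factorizations of the kernel were used in [13]. None of these results is assumed below.

### Facts used

Besides basic Fourier and complex analysis, we use the recurrence, reflection and duplication formulas for $\Gamma$, and three textbook formulas.

- **Stirling's formula.** As $|y|\to\infty$, uniformly for bounded real $x$,
$$|\Gamma(x+iy)|\sim\sqrt{2\pi}\,|y|^{x-1/2}e^{-\pi|y|/2}.$$
- **Euler's product.** For $\operatorname{Re}w>0$,
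$$\Gamma(w)=\lim_{n\to\infty}\frac{n!\,n^w}{w(w+1)\cdots(w+n)}.$$
- **The Fourier transform of a power** [5, Theorem 2.4.6]. For $0<\operatorname{Re}w<d$, the function
$$
R_w(x)=\frac{\Gamma(\frac{d-w}2)}{2^w\pi^{d/2}\Gamma(\frac w2)}\,|x|^{w-d} \tag{4}
$$
has Fourier transform $|\xi|^{-w}$ in $\mathcal S'$.

By (3), statements (a) and (b) concern only the sign of $H$ on $(0,\infty)$. We prove (b) in §2 and (a) in §3. Section 4 verifies that $G$ is the fundamental solution.

## 2. The Mellin transform and the sign change

Using $\Gamma(1+w)=w\Gamma(w)$, rewrite (2) as
$$
M(s)=\kappa\,\frac{\Gamma(1-s)}{\Gamma(1-\frac\beta2s)}\cdot\frac{\Gamma(1+s)}{\Gamma(1+\alpha s)}\cdot\frac{\Gamma(\frac d2+\frac\beta2s)}{\Gamma(\frac d2)},
\qquad \kappa=\tfrac\beta2\,\Gamma(\tfrac d2)>0. \tag{5}
$$
Thus $M$ is holomorphic in the strip $-\sigma<\operatorname{Re}s<1$. By Stirling's formula, $|M(c+i\tau)|$ decays like $e^{-\pi(2-\alpha)|\tau|/2}$, up to a power of $|\tau|$, locally uniformly in $c$. By Cauchy's theorem we may therefore take any $c\in(-\sigma,1)$ in (2). It follows that $H$ is continuous and that
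$$
|H(z)|\le C_c\,z^{-c}\qquad\text{for all } z>0 \text{ and } c\in(-\sigma,1). \tag{6}
$$
Also $H$ is real, because $M(\bar s)=\overline{M(s)}$.

Fix $c\in(-\sigma,1)$. The function
$$
e^{cy}H(e^y)=\frac1{2\pi}\int_{\mathbb R}M(c+i\tau)e^{-i\tau y}\,d\tau
$$
is integrable in $y$, by (6) applied with exponents on either side of $c$. Fourier inversion at $\tau=0$ gives the absolutely convergent integral
$$
\int_0^\infty H(z)\,z^{c-1}\,dz=M(c),\qquad -\sigma<c<1. \tag{7}
$$

**Proof of (b).** The hypotheses say exactly that $\alpha>1$ and $\beta<\alpha d$. Equivalently, $-\sigma<-1/\alpha$. At $s=-1/\alpha$ the factor $1/\Gamma(1+\alpha s)$ in (5) vanishes, and the other factors are finite. Hence
$$
\int_0^\infty H(z)\,z^{-1/\alpha-1}\,dz=0. \tag{8}
$$
But $H\not\equiv0$, by (7) and $M(0)=\kappa$. So the continuous function $H$ takes both signs. ∎

## 3. Positivity

In this section $s$ is purely imaginary. For a function $P$ that is integrable on the imaginary axis, write
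$$
\mathcal I[P](z)=\frac1{2\pi}\int_{\mathbb R}P(i\tau)\,z^{-i\tau}\,d\tau,\qquad z>0.
$$
By §2 we may take $c=0$ in (2), so $H=\mathcal I[M]$.

**Lemma.** *Let*
$$
F(s)=A^s\prod_{j=1}^{\ell}\frac{\Gamma(a_j+p_js)}{\Gamma(a_j+\theta_jp_js)},
$$
*where $A>0$, $a_j>0$, $p_j\in\mathbb R\setminus\{0\}$ and $0\le\theta_j\le1$, and suppose that some $\theta_j<1$. Then $\mathcal I[F](z)>0$ for all $z>0$.*

**Proof.** By Stirling's formula, $F$ decays exponentially on the imaginary axis, so $\mathcal I[F]$ is defined.

Call a function *elementary* if it is $B^s$ with $B>0$, or if it has the form
$$
r(s)=\frac{1+\theta bs}{1+bs}=\theta+(1-\theta)\int_0^1u^{bs}\,du,\qquad b\in\mathbb R,\ \ 0\le\theta\le1.
$$
Elementary functions have modulus at most $1$. We have $\mathcal I[B^sP](z)=\mathcal I[P](z/B)$ and, by Fubini's theorem,
$$
\mathcal I[rP](z)=\theta\,\mathcal I[P](z)+(1-\theta)\int_0^1\mathcal I[P](zu^{-b})\,du. \tag{9}
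$$
So multiplying $P$ by an elementary function preserves the property $\mathcal I[P]\ge0$.

Euler's product gives
$$
\frac{\Gamma(a+ps)}{\Gamma(a+\theta ps)}=\lim_{n\to\infty}n^{(1-\theta)ps}\prod_{k=0}^n\frac{1+\theta b_ks}{1+b_ks},\qquad b_k=\frac p{a+k}.
$$
Apply this to each ratio in $F$, and set aside one factor $r$ with $\theta<1$ and $b\ne0$. Then $F=rQ$, where $Q$ is a pointwise limit of finite products $Q_n$ of elementary functions. Since $|1/r(s)|\le|1+bs|$, the function $Q$ also decays exponentially.

For $\varepsilon>0$ we have
$$
\mathcal I[e^{\varepsilon s^2}](z)=(4\pi\varepsilon)^{-1/2}e^{-(\log z)^2/(4\varepsilon)}>0,
$$
and therefore $\mathcal I[e^{\varepsilon s^2}Q_n]\ge0$. Let $n\to\infty$ and then $\varepsilon\downarrow0$. Dominated convergence, with majorants $e^{-\varepsilon\tau^2}$ and $|Q(i\tau)|$ respectively, gives $\mathcal I[Q]\ge0$.

The exponential decay of $Q$ makes $\mathcal I[Q]$ real-analytic on $(0,\infty)$. It is not identically zero, because $Q$ is continuous and $Q(0)=1$. Hence $\mathcal I[Q]>0$ except at isolated points. Now (9) with $P=Q$ shows that $\mathcal I[F]>0$ everywhere. ∎

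**Proof of (a).** If $\alpha\le1$, then (5) shows that $M/\kappa$ satisfies the hypotheses of the Lemma, with
$$
(\theta_1,\theta_2,\theta_3)=\big(\tfrac\beta2,\ \alpha,\ 0\big).
$$

If $d=1$ and $\alpha\le\beta$, insert into (5) the duplication formula
$$
\Gamma(\tfrac12)\,\Gamma(1+\alpha s)=2^{\alpha s}\,\Gamma(1+\tfrac\alpha2s)\,\Gamma(\tfrac12+\tfrac\alpha2s).
$$
This gives
$$
\frac{M(s)}\kappa=2^{-\alpha s}\,\frac{\Gamma(1-s)}{\Gamma(1-\frac\beta2s)}\cdot\frac{\Gamma(1+s)}{\Gamma(1+\frac\alpha2s)}\cdot\frac{\Gamma(\frac12+\frac\beta2s)}{\Gamma(\frac12+\frac\alpha2s)},
$$
so the Lemma applies with
$$
(\theta_1,\theta_2,\theta_3)=\big(\tfrac\beta2,\ \tfrac\alpha2,\ \tfrac\alpha\beta\big),\qquad \theta_2<1.
$$
In both cases $H=\mathcal I[M]>0$. ∎

## 4. $G$ is the fundamental solution

This verification is standard in substance. We include it so that every assertion of the theorem is proved.

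**Integrability.** By (6), $|G(t,x)|\le C_{c,t}|x|^{-d-\beta c}$ for each $c\in(-\sigma,1)$. Taking $c<0$ for $|x|\le1$ and $c>0$ for $|x|>1$ shows that $G(t,\cdot)\in L^1$.

**The Fourier transform.** Denote the first factor of $M$ in (2) by
$$
m(s)=\frac{\Gamma(1+s)\Gamma(-s)}{\Gamma(1+\alpha s)}=\frac{-\pi}{\sin(\pi s)\,\Gamma(1+\alpha s)}.
$$
It decays exponentially on vertical lines. We use the classical formula (see [10])
$$
E_\alpha(-z)=\frac1{2\pi i}\int_{(c)}m(s)z^s\,ds,\qquad z>0,\ \ -1<c<0. \tag{10}
$$
To check it, move the line to $\operatorname{Re}s=N+\frac12$. The poles at $0,\dots,N$ contribute $\sum_{k\le N}(-z)^k/\Gamma(1+\alpha k)$. By Euler's product, $|\Gamma(x+iy)|/\Gamma(x)$ is nondecreasing in $x>0$. By reflection, it equals $(\cosh\pi y)^{-1/2}$ at $x=\frac12$. So the remaining integral is at most
$$
\frac{z^{N+1/2}}{2\,\Gamma(1+\alpha(N+\frac12))}\int_{\mathbb R}\frac{\sqrt{\cosh\pi\alpha\tau}}{\cosh\pi\tau}\,d\tau
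$$
in modulus. This is finite because $\alpha<2$, and it tends to $0$ as $N\to\infty$.

Now fix $c\in(-\sigma,0)$. Definitions (2), (3) and (4) say that
$$
G(t,x)=\frac1{2\pi i}\int_{(c)}m(s)\,t^{\alpha s}R_{-\beta s}(x)\,ds.
$$
Hence, for $\varphi\in\mathcal S(\mathbb R^d)$,
$$
\begin{aligned}
\int G(t,x)\hat\varphi(x)\,dx
&=\frac1{2\pi i}\int_{(c)}m(s)\,t^{\alpha s}\int|\xi|^{\beta s}\varphi(\xi)\,d\xi\,ds\\
&=\int E_\alpha(-t^\alpha|\xi|^\beta)\,\varphi(\xi)\,d\xi.
\end{aligned} \tag{11}
$$
Both uses of Fubini's theorem are valid, since $M$ and $m$ are integrable on the line and $-d<\beta c<0$. Thus $\hat G(t,\xi)=E_\alpha(-t^\alpha|\xi|^\beta)$.

**The equation and the initial conditions.** For $\lambda\ge0$ let $y_\lambda(t)=E_\alpha(-\lambda t^\alpha)$. The Caputo derivative annihilates constants, and the Beta integral gives
$$
\partial_t^\alpha\frac{t^{\alpha k}}{\Gamma(1+\alpha k)}=\frac{t^{\alpha(k-1)}}{\Gamma(1+\alpha(k-1))},\qquad k\ge1.
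$$
Applying this termwise to the series, we get $\partial_t^\alpha y_\lambda=-\lambda y_\lambda$ and $y_\lambda(0)=1$.

The entire function $z\mapsto E_\alpha(-z)$ and its first two derivatives are bounded on $[0,\infty)$, as one sees for $z\ge1$ by differentiating (10). Hence, for $0<t\le T$,
$$
|y_\lambda(t)|\le C,\qquad |y_\lambda^{(j)}(t)|\le C_T(1+\lambda)^2\,t^{\alpha-j}\quad(j=1,2). \tag{12}
$$
Take $\lambda=|\xi|^\beta$. Since $t^{\alpha-\lceil\alpha\rceil}$ is integrable at $0$, these bounds allow $\partial_t^\alpha$ to pass under the last integral in (11). So $G$ solves (1) in $\mathcal S'$.

As $t\downarrow0$, dominated convergence shows that (11) tends to $\int\varphi=\hat\varphi(0)$. That is, $G(t,\cdot)\to\delta$. By (12), the $t$-derivative of (11) is $O(t^{\alpha-1})$, which tends to $0$ if $\alpha>1$. This completes the proof of the theorem. ∎

## 5. Remarks

**Uniqueness.** As in [9], "the" fundamental solution means the one with Fourier transform $E_\alpha(-t^\alpha|\xi|^\beta)$. It is the only one whose $L^1$ norm is bounded on bounded time intervals.

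Indeed, let $W$ be the difference of two such solutions. For $\varphi\in C_c^\infty(\{0<|\xi|<R\})$ put $w_\varphi(t)=\int\hat W(t,\xi)\varphi(\xi)\,d\xi$. Applying $J^\alpha$ to the equation and iterating gives
$$
w_\varphi=-J^\alpha w_{|\xi|^\beta\varphi}=\dots=(-1)^nJ^{n\alpha}w_{|\xi|^{n\beta}\varphi}.
$$
So $|w_\varphi(t)|\le CR^{n\beta}t^{n\alpha}/\Gamma(1+n\alpha)$, which tends to $0$ as $n\to\infty$. Since $\hat W(t,\cdot)$ is continuous, $W=0$.

**The meaning of the zero.** In case (b), substitute $z=2^{-\beta}t^{-\alpha}|x|^\beta$ in (8). For every $x\ne0$ this gives
$$
\int_0^\infty G(t,x)\,dt=0,\qquad\int_0^\infty|G(t,x)|\,dt=C\,|x|^{\beta/\alpha-d}.
$$
The last function lies in $L^1+L^\infty$, because $0<\beta/\alpha<d$. By Fubini's theorem, if $u_0\in L^1\cap L^\infty$ and $u(t,\cdot)=G(t,\cdot)*u_0$, then $\int_0^\infty u(t,x)\,dt=0$ for every $x$. On the other hand, $\int u(t,x)\,dx=\int u_0$ for every $t$. So in case (b), *every* nonzero nonnegative initial datum in $L^1\cap L^\infty$ produces a solution that takes negative values.
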